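\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Positivity and entanglement of the WZ spin-density matrix\\ in the SMEFT to all orders in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the spin-density matrix of WZ pairs at hadron colliders stays positive under a linear truncation of the SMEFT expansion, for arbitrarily mixed states and to all orders in QCD. With exact boson masses, the triple-gauge operator $Q_W$ populates a fixed three-dimensional space of spin states, which reduces the question to a $3\times3$ problem. At high energy and fixed di-boson mass, the whole SMEFT matrix is a linear transform of the Standard-Model one. Its truncation is positive if and only if the discarded cross section does not exceed an explicit part of the Standard-Model equal-helicity cross section, which vanishes at tree level. In the same limit the pair is spin-entangled for every value of the Wilson coefficient, zero included, unless QCD corrections exactly cancel a matrix entry that is positive at leading order.
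\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

After the observation of spin entanglement in top-quark pairs \cite{ATLAS,CMS}, the quantum tomography of weak-boson pairs has become an active subject at the Large Hadron Collider (LHC) \cite{Ashby,Review}. The spin-density matrix of WZ pairs has been studied at leading order (LO), both in the Standard Model (SM) \cite{Fabbrichesi} and in the SM Effective Field Theory (SMEFT) \cite{Aoude,Roberts}. Several of its angular coefficients were then computed at next-to-leading order (NLO) in QCD \cite{Grossi,ElFaham,Haisch}.

The complete NLO tomography in the presence of the operator $Q_W$ is due to Pelliccioli and Re \cite{PR}. They proved that truncating a \emph{pure} state at linear order in the Wilson coefficient (WC) gives $\Tr[\rho^2]\geq1$. For mixed states they found numerically that the purity exceeds one in a boosted setup if the WC is large enough, and they concluded that quadratic terms must be kept. They also found that the purity-based lower bound on the concurrence \cite{MB} is negative at NLO for the SM and for small WCs, so that the presence of entanglement was left undecided. For fermion pairs at LO, Ref.~\cite{Altakach} observed that positivity of the truncated matrix is more restrictive than positivity of the cross section. Non-positive matrices also arise in Higgs-boson decays, where the tomographic map itself can fail \cite{AG,DelGratta}. We are not aware of an analytic treatment of either WZ question for mixed states beyond LO.

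In this work we address both questions to all orders in QCD. We give a necessary and sufficient condition for the positivity of the truncated matrix in any event sample, and we solve it in closed form at high energy, also for several operators. We then derive a condition on ordinary SM and $Q_W$ predictions that guarantees entanglement for all values of the WC, and show that it is met at high energy.

The ingredients are known: the Goldstone equivalence theorem \cite{CG,Wulzer}, the high-energy helicity structure of di-boson amplitudes \cite{Azatov1,Azatov2,Panico,Franceschini}, and the factorisation of $s$-channel processes on the Drell--Yan current \cite{HW}. What we add is that they make the SMEFT spin-density matrix a linear transform of the SM one, together with the consequences of this fact. All derivations are analytic, and no simulation has been performed.

The paper is organised as follows. Sect.~\ref{sec:gen} fixes the notation and collects the properties of the SM amplitude and of the concurrence that we need. The positivity conditions are derived in Sect.~\ref{sec:smeft}. In Sect.~\ref{sec:results} we evaluate them at tree level, discuss entanglement, and compare with Ref.~\cite{PR}. Sect.~\ref{sec:concl} contains our conclusions.

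\section{Generalities}\label{sec:gen}

We consider $\mathrm{pp}\to\mathrm{W}^+(p_1)\,\mathrm{Z}(p_2)+X$ with on-shell bosons, at the lowest order in the electroweak (EW) couplings and at any order in $\alpha_{\rm s}$. Quarks are massless and form complete doublets, so top-mass effects, which start at relative order $\alpha_{\rm s}^2$, are left out. A \emph{sample} is defined by any selection on the boson momenta and on the hadronic state $X$, with no cuts on the decay angles. The angular coefficients of the decay leptons are then in one-to-one correspondence with the $9\times9$ matrix \cite{Ashby,PR}
\begin{equation}\label{eq:R}
R=\sum\ket{\A}\bra{\A}\,,\qquad \sigma=\Tr R\,,\qquad \rho=R/\sigma\,.
\end{equation}
Here $\ket{\A}$ is the vector of the nine polarised amplitudes. The sum covers the phase space, the parton densities and all unobserved quantum numbers. A linear relation among amplitudes whose coefficients depend only on $s=(p_1+p_2)^2$ and on EW parameters carries over to $R$ order by order in $\alpha_{\rm s}$. Whenever we use $R\geq0$, we refer to the physical matrix or to a prediction that shares this property, which a fixed-order one need not do.

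In the di-boson rest frame we set $p_1=(E_1,0,0,p)$ and $p_2=(E_2,0,0,-p)$, with a beam in the $xz$ plane. We use linear polarisations along the same axes for both bosons, which differ from helicity states by fixed local unitary transformations. The transverse vectors are $\eps^i$, with $i=x,y$. The longitudinal ones are
\begin{equation}\label{eq:pol}
\eps_1^z=\frac{p_1}{m_W}+r_1\,,\quad
\eps_2^z=-\frac{p_2}{m_Z}+r_2\,,\qquad
r_1=-\frac{m_W\,n_1}{E_1+p}\,,\quad
r_2=\frac{m_Z\,n_2}{E_2+p}\,,\qquad
n_{1,2}=(1,0,0,\mp1)\,.
\end{equation}
The doubly longitudinal state is $\ket{L}=\ket{zz}$, and the doubly transverse (TT) states are
\begin{equation}
\ket{a}=\frac{\ket{xx}+\ket{yy}}{\sqrt2}\,,\quad
\ket{a'}=\frac{\ket{xy}-\ket{yx}}{\sqrt2}\,,\quad
\ket{b}=\frac{\ket{xx}-\ket{yy}}{\sqrt2}\,,\quad
\ket{b'}=\frac{\ket{xy}+\ket{yx}}{\sqrt2}\,.
\end{equation}
The bosons have equal helicities in $a,a'$ and opposite helicities in $b,b'$. We call the four states $\ket{iz}$, $\ket{zi}$ \emph{mixed-polarisation} states. We write $c_w=m_W/m_Z$, $s_w^2=1-c_w^2$ and $\bar m^2=m_W^2+m_Z^2$.

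For any hadronic state and at any loop order in QCD, the SM amplitude reads, up to an overall factor $g^2/(\sqrt2c_w)$,
\begin{equation}\label{eq:SM}
\A^{(4)}=T(\eps_1,\eps_2)-\frac{c_w^2\,\Gamma}{s-m_W^2}\,,\qquad
\Gamma=(\eps_1\cdot\eps_2)\,(p_1-p_2)\cdot J+2(p_2\cdot\eps_1)(\eps_2\cdot J)-2(p_1\cdot\eps_2)(\eps_1\cdot J)\,.
\end{equation}
Here $J^\mu$ is the QCD matrix element of the charged quark current, and $T$ is that of the time-ordered product of the charged and neutral currents. Current conservation and current algebra give the Ward identities
\begin{equation}\label{eq:ward}
(p_1+p_2)\cdot J=0\,,\qquad T(p_1,\eps)=c_w^2\,\eps\cdot J\,,\qquad T(\eps,p_2)=-c_w^2\,\eps\cdot J\,,
\end{equation}
for any four-vector $\eps$. They receive no QCD corrections. In our frame $J^\mu=(0,J_x,J_y,J_z)$, and
\begin{equation}
\Gamma_{ij}=2p\,\delta_{ij}J_z\,,\qquad
m_Z\Gamma_{iz}=m_W\Gamma_{zi}=-2p\sqrt s\,J_i\,,\qquad
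\Gamma_{zz}=-\frac{p\,(s+\bar m^2)}{m_Wm_Z}\,J_z\,.
\end{equation}
Eqs.~\eqref{eq:pol} and \eqref{eq:ward} give $T(\eps_1^z,\eps_2^z)=T(r_1,r_2)-c_w^2(\sqrt s-p)J_z/(m_Wm_Z)$, and similarly for one longitudinal boson. We thus obtain the exact expressions
\begin{align}
\A^{(4)}_{iz}&=T(\eps^i,r_2)+\frac{c_w^2\Delta}{m_Z}J_i\,,\qquad
\A^{(4)}_{zi}=T(r_1,\eps^i)+\frac{c_w^2\Delta}{m_W}J_i\,,\qquad
\Delta=\frac{2p\sqrt s}{s-m_W^2}-1\,,\label{eq:mix}\\
\A^{(4)}_L&=T(r_1,r_2)+\frac{c_w^2}{m_Wm_Z}\left[2p-\sqrt s+p\,\frac{2m_W^2+m_Z^2}{s-m_W^2}\right]J_z\,.\label{eq:LL}
\end{align}

By \emph{leading power} we mean the limit $\bar m^2/s\to0$ for samples in which both bosons are hard and separated from the hard partons. This is the usual domain of the equivalence theorem, where the components of $T$ have a finite massless limit up to logarithms. It allows hard jets, but not soft or collinear boson emission. Since $r_{1,2}=O(\bar m/\sqrt s)$ and $2p\sqrt s=s-\bar m^2+O(\bar m^4/s)$, we find
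\begin{equation}\label{eq:LP}
\A^{(4)}_{iz},\ \A^{(4)}_{zi}=O\!\left(\frac{\bar m}{\sqrt s}\right),\qquad
\A^{(4)}_L=-\frac{c_w}{2\sqrt s}\,J_z+O\!\left(\frac{\bar m^2}{s}\right).
\end{equation}

We quantify entanglement with the concurrence $\C$. For a normalised pure state, $\C^2=2(1-\Tr[\rho_W^2])$ equals four times the sum of the squared moduli of the $2\times2$ minors of the coefficient matrix $\psi$. For a mixed state, $\C$ is the smallest average over all decompositions into pure states. Selecting a few minors is a standard way to bound it from below \cite{Wu,Eltschka}, and we need two bounds of this kind:
\begin{align}
\C&\geq2|\rho_{tL}|-\frac{f_{\rm mix}}{\sqrt2}\qquad(t=a\ \text{or}\ b)\,,\label{eq:C1}\\
\C&\geq2\rho_{aa}-f_{\rm TT}\,,\label{eq:C2}
\end{align}
where $f_{\rm mix}$ and $f_{\rm TT}$ are the mixed-polarisation and TT fractions. To obtain the first, take the minors $\mu_i=\psi_{ii}\psi_{zz}-\psi_{iz}\psi_{zi}$, so that
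\begin{equation}
\C\geq\sqrt2\,|\mu_x\pm\mu_y|\geq2|\psi_t||\psi_L|-\frac1{\sqrt2}\sum_i\left(|\psi_{iz}|^2+|\psi_{zi}|^2\right).
\end{equation}
For the second, $\C\geq2|\psi_{xx}\psi_{yy}-\psi_{xy}\psi_{yx}|=|\psi_a^2+\psi_{a'}^2-\psi_b^2-\psi_{b'}^2|\geq2|\psi_a|^2-f_{\rm TT}$. Averaging over any decomposition, with the triangle inequality for $\rho_{tL}$, gives Eqs.~\eqref{eq:C1} and \eqref{eq:C2}.

\section{SMEFT effects}\label{sec:smeft}

We add to the SM Lagrangian the term $\xi\,Q_W$, where $Q_W=\epsilon_{IJK}W^{I,\nu}_\mu W^{J,\lambda}_\nu W^{K,\mu}_\lambda$ and $\xi=C_W/\Lambda^2$. With a single insertion the amplitude is $\A^{(4)}+\xi\A^{(6)}$. The predictions called SMEFT6 and SMEFT8 in Ref.~\cite{PR} correspond to
\begin{equation}
R^{(6)}=S+\xi I\,,\qquad R^{(8)}=S+\xi I+\xi^2Y\,,
\end{equation}
where $S$ is the SM matrix and $\Tr\,Y=\sigma^{(8)}$. We set $\sigma_L=S_{LL}$ and $\sigma_a=S_{aa}$.

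The operator enters only through the triple-gauge vertex. It replaces $\Gamma$ by $\Gamma-(6\xi/g)\,\Tr[f_1f_2f_3]$, where $(f_k)^\mu{}_\nu=p_k^\mu\eps_{k\nu}-\eps_k^\mu p_{k\nu}$, $p_3=-p_1-p_2$ and $\eps_3=J$. This corresponds to $|\lambda_Z|=6m_W^2|\xi|/g$ in the usual parametrisation \cite{Hagiwara,Aoude}. The sign depends on the convention for $g$ and plays no role below. For the polarisations $ij$, $iz$, $zi$ and $zz$, the trace equals $p\sqrt s$ times $\sqrt s\,\delta_{ij}J_z$, $-m_ZJ_i$, $-m_WJ_i$ and $0$, respectively. Therefore
\begin{equation}\label{eq:A6}
\ket{\A^{(6)}}=\frac{6c_w^2\,p\sqrt s}{g\,(s-m_W^2)}\Big[\sqrt{2s}\,J_z\ket{a}-\bar m\sum_iJ_i\ket{v_i}\Big]\,,\qquad
\ket{v_i}=\frac{m_Z\ket{iz}+m_W\ket{zi}}{\bar m}\,.
\end{equation}
All QCD effects are contained in $J$. The space $V=\mathrm{span}\{a,v_x,v_y\}$ depends neither on the energy, nor on the angles, nor on the radiation. In every sample, the decomposition $V^\perp\oplus V$ thus gives
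\begin{equation}\label{eq:blocks}
S=\begin{pmatrix}N&B\\B^\dagger&D\end{pmatrix},\qquad
I=\begin{pmatrix}0&H\\H^\dagger&K\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\0&Y_V\end{pmatrix}.
\end{equation}
Of the 81 real parameters of $R^{(8)}$, 36 do not depend on $\xi$, 36 have no quadratic term, and only nine are affected by the truncation.

This settles the positivity problem for mixed states with exact masses. \emph{In any sample, $R^{(6)}$ has as many negative eigenvalues as the $3\times3$ matrix}
\begin{equation}\label{eq:Sigma}
\Sigma(\xi)=D+\xi K-(B+\xi H)^\dagger N^{+}(B+\xi H)\,,
\end{equation}
where $N^+$ is the pseudo-inverse of $N$. To see this, note that $R^{(8)}\geq0$ implies that $N\geq0$ and that the range of $B+\xi H$ lies in that of $N$. Block Gaussian elimination then makes $R^{(6)}$ congruent to $\mathrm{diag}(N,\Sigma)$, and the claim follows from Sylvester's law of inertia.

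Positive matrices form a closed convex cone, so the allowed values of $\xi$ form an interval $[\xi_-,\xi_+]$ that contains zero. If $H\neq0$, the term $-\xi^2H^\dagger N^+H$ makes this interval bounded on both sides. Its size is controlled by a single minor. Since $L\in V^\perp$, positivity on the span of $L$ and $a$ requires $|S_{La}+\xi I_{La}|^2\leq\sigma_L(\sigma_a+\xi I_{aa})$. The product of the two roots of this quadratic condition is $-(\sigma_L\sigma_a-|S_{La}|^2)/|I_{La}|^2$, and hence
\begin{equation}\label{eq:window}
\sqrt{\xi_+|\xi_-|}\leq\frac{\sqrt{\sigma_L\sigma_a}}{|I_{La}|}\,.
\end{equation}

We now go to leading power, keeping $\xi s$ fixed. The $v_i$ components in Eq.~\eqref{eq:A6} drop out, and what remains is proportional to $J_z$. The same component of the same current appears in Eq.~\eqref{eq:LP}. For each hadronic final state and at each loop order we therefore have
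\begin{equation}\label{eq:key}
\ket{\A^{(6)}}=-\kappa\,s\,\A^{(4)}_L\,\ket{a}\,,\qquad \kappa=\frac{6\sqrt2\,c_w}{g}\simeq11.5\,.
\end{equation}
Consider a sample at fixed $s$, integrated over all other variables, and define
\begin{equation}
x=\kappa\,\xi s\,,\qquad G=\mathbb{I}-x\,\ket{a}\bra{L}\,.
\end{equation}
Eq.~\eqref{eq:key} states that the full amplitude is $G\ket{\A^{(4)}}$, and $G$ is the same for all events. Using also $G\ket{a}=\ket{a}$, we obtain
\begin{equation}\label{eq:filter}
R^{(8)}=G\,S\,G^\dagger\,,\qquad
\xi^2Y=x^2\sigma_L\ket{a}\bra{a}\,,\qquad
R^{(6)}=G\left[S-x^2\sigma_L\ket{a}\bra{a}\right]G^\dagger\,.
\end{equation}
The SM matrix thus determines the complete SMEFT matrix to all orders in QCD. In particular, the term missing from SMEFT6 is a single diagonal entry, fixed by the SM doubly longitudinal cross section.

The positivity condition can now be solved. \emph{At leading power and fixed $s$,}
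\begin{equation}\label{eq:main}
R^{(6)}\geq0\quad\Longleftrightarrow\quad
\xi^2\sigma^{(8)}\leq\sigma_*\quad\Longleftrightarrow\quad
|\xi|\leq\frac1{\kappa s}\sqrt{\frac{\sigma_*}{\sigma_L}}\,,\qquad
\sigma_*=\min_{\langle a|\phi\rangle=1}\bra{\phi}S\ket{\phi}\leq\sigma_a\,,
\end{equation}
\emph{and outside this range $R^{(6)}$ has exactly one negative eigenvalue.} Indeed $\det G=1$, so $R^{(6)}$ has the same inertia as the bracket in Eq.~\eqref{eq:filter}. The bracket is positive if and only if $x^2\sigma_L|\langle a|\phi\rangle|^2\leq\bra{\phi}S\ket{\phi}$ for all $\phi$, which is Eq.~\eqref{eq:main}. Subtracting a rank-one matrix from a positive one creates at most one negative eigenvalue. The choice $\phi=a$ gives $\sigma_*\leq\sigma_a$.

The allowed range is symmetric in $\xi$ at any order in QCD. It is set by comparing the quadratic term with the equal-helicity SM cross section, which is far smaller than the total one. For a sample integrated over $s$, Eq.~\eqref{eq:key} gives $I_{La}=-\kappa\langle s\rangle_L\sigma_L$, where $\langle s\rangle_L$ is the mean of $s$ in SM doubly longitudinal production. Eq.~\eqref{eq:window} then becomes
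\begin{equation}\label{eq:window2}
\sqrt{\xi_+|\xi_-|}\leq\frac1{\kappa\langle s\rangle_L}\sqrt{\frac{\sigma_a}{\sigma_L}}\,.
\end{equation}
Mass corrections shift the eigenvalues by power-suppressed amounts. They cannot remove a negative eigenvalue of order one, but they can add small ones, which are captured by Eq.~\eqref{eq:Sigma}.

The argument extends to several operators. Take any contribution that couples to the hadronic system only through $J$ and whose mixed-polarisation amplitudes are power suppressed. Rotational invariance about the $z$ axis forces it to be $J_z$ times a vector in the span of $a$, $a'$ and $L$. By Eq.~\eqref{eq:LP} it equals $\A^{(4)}_L\ket{w}$, with $w$ depending only on $s$ and on the WCs. This covers any combination of $Q_W$, its CP-odd partner and the flavour-universal operator $Q_{Hq}^{(3)}$ \cite{Panico,Franceschini}. We now have $G=\mathbb{I}+\ket{w}\bra{L}$ and $G\ket{w}=(1+w_L)\ket{w}$. The matrix $R^{(8)}=GSG^\dagger$ includes the cross terms between operators, while $R^{(6)}=R^{(8)}-\sigma_L\ket{w}\bra{w}$. The same steps give, for $w\neq0$,
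\begin{equation}\label{eq:multi}
R^{(6)}\geq0\quad\Longleftrightarrow\quad
\sigma_L\leq|1+w_L|^2\min_{\langle w|\phi\rangle=1}\bra{\phi}S\ket{\phi}\,.
\end{equation}
At $w_L=-1$, where $G$ is singular, both statements are false because $R^{(6)}_{LL}=-\sigma_L$.

\section{Analytic results}\label{sec:results}

We start at tree level, with exact masses. The amplitudes for $u(k_1)\,\bar d(k_2)\to\mathrm{W}^+\mathrm{Z}$ are known \cite{BHO}, and we rederive the four components that we need. Let $k_1=\frac12\sqrt s\,(1,\sin\vartheta,0,\cos\vartheta)$. The current is $J^\mu=\bar v_2\gamma^\mu P_Lu_1$, with $\vec J=\sqrt s\,(\cos\vartheta,\pm\mathrm{i},-\sin\vartheta)$ up to a phase. The sign of $J_y$ is fixed by the chirality and is immaterial here. Moreover,
\begin{equation}
T(\eps_1,\eps_2)=\frac{g_u}{\hat u}\,\bar v_2\slashed\eps_1(\slashed k_1-\slashed p_2)\slashed\eps_2P_Lu_1
+\frac{g_d}{\hat t}\,\bar v_2\slashed\eps_2(\slashed k_1-\slashed p_1)\slashed\eps_1P_Lu_1\,,
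\end{equation}
with $\hat t=(k_1-p_1)^2$, $\hat u=(k_1-p_2)^2$, $g_u-g_d=c_w^2$ and $g_u+g_d=-s_w^2/3$. The states $a,b,b'$ are symmetric in the two polarisations, so they only involve
\begin{equation}
\tfrac12(\slashed\eps_1\slashed q\slashed\eps_2+\slashed\eps_2\slashed q\slashed\eps_1)=(\eps_1\cdot q)\slashed\eps_2+(\eps_2\cdot q)\slashed\eps_1-(\eps_1\cdot\eps_2)\slashed q\,.
\end{equation}
In $T(n_1,n_2)$ the terms with $\slashed p_{1,2}$ vanish, since $p_{1,2}$ are combinations of the null vectors $n_{1,2}$. With $F=g_u/\hat u+g_d/\hat t$ we find
\begin{align}
\A^{(4)}_b&=\frac{s}{\sqrt2}\,F\sin\vartheta\cos\vartheta\,,\qquad
\A^{(4)}_{b'}=\pm\frac{\mathrm{i}\,s}{\sqrt2}\,F\sin\vartheta\,,\nonumber\\
\A^{(4)}_a&=\sqrt2\,J_z\left[-\frac{\sqrt s}{2}F\cos\vartheta+p\left(\frac{g_d}{\hat t}-\frac{g_u}{\hat u}\right)-\frac{2c_w^2\,p}{s-m_W^2}\right],\label{eq:tree}\\
T(n_1,n_2)&=\sqrt s\,J_z\left[\frac{g_u(1-\cos\vartheta)}{\hat u}-\frac{g_d(1+\cos\vartheta)}{\hat t}\right].\nonumber
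\end{align}
The last line determines $\A^{(4)}_L$ through Eq.~\eqref{eq:LL}. These components do not change under a rotation by $\pi$ about the $z$ axis, so they apply whichever proton supplies the quark.

\emph{At tree level, for any fixed $s$ above threshold, any angular selection and any parton densities, $R^{(6)}$ has a negative eigenvalue for every $\xi\neq0$.} No high-energy approximation is involved, and for an angular range of finite width the SM state has rank at least three.

To prove this, note that $\A^{(4)}_a$, $\A^{(4)}_b$, $\A^{(4)}_{b'}$, $\A^{(4)}_L$ and $J_z$ all have the form $\sin\vartheta\,P(\cos\vartheta)/(\hat t\hat u)$, with $P$ a polynomial of degree at most two. Such functions form a three-dimensional space. The amplitudes for $b$ and $b'$ span the polynomials divisible by $\hat t\hat uF$, which is linear in $\cos\vartheta$ with non-zero slope $c_w^2p\sqrt s$. At its root, whether physical or not, $g_u/\hat u=-g_d/\hat t=-c_w^2/(s-\bar m^2)$. Using $m_W^2m_Z^2/[(E_1+p)(E_2+p)]=(s-\bar m^2)/2-p\sqrt s$, Eq.~\eqref{eq:LL} gives at this root
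\begin{equation}
\frac{\A^{(4)}_L}{J_z}=\frac{c_w^2\,p}{m_Wm_Z}\left[\frac{2m_W^2+m_Z^2}{s-m_W^2}-\frac{2m_W^2+2m_Z^2}{s-m_W^2-m_Z^2}\right]<0\,.
\end{equation}
The amplitudes for $b$, $b'$ and $L$ are therefore a basis of the space. It follows that there are $\vartheta$-independent vectors $\phi$ and $\phi'$, with $\phi-a$ and $\phi'$ in the span of $b,b',L$, such that
\begin{equation}
\langle\phi|\A^{(4)}\rangle=0\,,\qquad\langle\phi'|\A^{(4)}\rangle=J_z\qquad\text{for all }\vartheta\,.
\end{equation}
Then $\bra{\phi}R^{(6)}\ket{\phi}=0$, whereas $\bra{\phi'}R^{(6)}\ket{\phi}=\xi\sum J_z\,\A_a^{(6)*}$ is a non-zero multiple of $\xi\sum|J_z|^2$. A positive matrix with a vanishing diagonal element has a vanishing corresponding row, so $R^{(6)}$ is not positive.

At leading power $\hat t,\hat u=-s(1\mp\cos\vartheta)/2$, and the tree-level amplitudes become
\begin{equation}\label{eq:treeLP}
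\A^{(4)}_a=0\,,\qquad
\A^{(4)}_b=\sqrt2\,c_w^2\,\frac{\cos\vartheta\,(\cos\vartheta+z_0)}{\sin\vartheta}\,,\qquad
\A^{(4)}_L=\frac{c_w}2\sin\vartheta\,,\qquad z_0=\frac{s_w^2}{3c_w^2}\,.
\end{equation}
The ratio $\sigma_a/\sigma_L$ is thus $O(\bar m^4/s^2)$ at LO and $O(\alpha_{\rm s})$ beyond it. By Eq.~\eqref{eq:main}, QCD radiation can open a window of at most $|x|=O(\sqrt{\alpha_{\rm s}})$. The purity is a much weaker diagnostic. At LO, where $S\ket{a}=0$, Eq.~\eqref{eq:filter} gives
\begin{equation}
\Tr\big[\rho^{(6)\,2}\big]=\Tr\big[\rho_{\rm SM}^2\big]+2x^2\bra{L}\rho_{\rm SM}^2\ket{L}\,.
\end{equation}
For a mixed state this exceeds one only at finite $x$, although positivity is lost for every $x\neq0$.

We turn to entanglement, using $R^{(8)}$ and returning to all orders in QCD. The states $b$ and $L$ both lie in $V^\perp$, so $R^{(8)}_{bL}=S_{bL}$ for all $\xi$, also with exact masses. At leading power $f_{\rm mix}=0$, and Eqs.~\eqref{eq:C1} and \eqref{eq:key} give in any sample
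\begin{equation}\label{eq:ent}
\C\geq\frac{2}{\Tr R^{(8)}}\,\max\Big(|S_{bL}|,\ \big|S_{aL}-\kappa\,\xi\,\langle s\rangle_L\sigma_L\big|\Big)\,.
\end{equation}
A similar mechanism operates in $\mathrm{H}\to\mathrm{ZZ}$, where angular-momentum conservation removes the mixed-polarisation states \cite{ABCM}. Here the equivalence theorem removes them, and it continues to do so in the presence of QCD radiation.

The second entry in Eq.~\eqref{eq:ent} shows that, \emph{whatever the size of the QCD corrections, the pair is entangled for all values of $\xi$ with at most one exception}. The first entry removes the exception if $S_{bL}\neq0$. For a selection symmetric under $\cos\vartheta\to-\cos\vartheta$, such as a transverse-momentum cut, Eq.~\eqref{eq:treeLP} gives
\begin{equation}\label{eq:coh}
S_{bL}^{\rm LO}=\frac{c_w^3}{\sqrt2}\sum\cos^2\vartheta>0\,.
\end{equation}
Higher orders can therefore make the state separable, in the SM or at any other $\xi$, only by cancelling this term exactly. Lowering the purity is not enough. As an example, for $|\cos\vartheta|\leq0.8$ and $c_w^2=0.777$, the tree-level SM values are $\rho_{bL}\simeq0.127$ and $\C\geq0.25$.

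The statement has a version with exact masses that is uniform in $\xi$. Let $\sigma_{\rm TT}$ and $\sigma_{\rm mix}$ be the SM cross sections for TT and mixed polarisations. Let $q=Y_{\rm mix}/Y_{aa}$ be the ratio of the mixed-polarisation part of the quadratic term to its TT part. \emph{If a sample satisfies}
\begin{equation}\label{eq:crit}
2\sqrt2\,|S_{bL}|>\left(\sqrt{\sigma_{\rm mix}}+\sqrt{2q\,\sigma_{\rm TT}}\right)^2,
\end{equation}
\emph{then it is entangled for every real $\xi$.} The proof has two cases, and both use the triangle inequality for sums of squared amplitudes.

If $\xi^2Y_{aa}\leq2\sigma_{\rm TT}$, the mixed-polarisation cross section is at most $(\sqrt{\sigma_{\rm mix}}+|\xi|\sqrt{Y_{\rm mix}})^2$. This does not exceed the right-hand side of Eq.~\eqref{eq:crit}, so the bound in Eq.~\eqref{eq:C1} with $t=b$ is positive. If instead $\xi^2Y_{aa}>2\sigma_{\rm TT}$, then
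\begin{equation}
\sqrt{R^{(8)}_{aa}}\geq|\xi|\sqrt{Y_{aa}}-\sqrt{\sigma_a}>\sqrt{2\sigma_{\rm TT}}-\sqrt{\sigma_a}\geq\sqrt{\sigma_{\rm TT}-\sigma_a}\,.
\end{equation}
The other three TT states lie in $V^\perp$ and carry the cross section $\sigma_{\rm TT}-\sigma_a$ for all $\xi$. The bound in Eq.~\eqref{eq:C2} is therefore positive, which completes the proof. By Eqs.~\eqref{eq:LP} and \eqref{eq:A6}, the right-hand side of Eq.~\eqref{eq:crit} is of relative order $\bar m^2/s$. The left-hand side is unsuppressed by Eq.~\eqref{eq:coh}, so the condition holds at sufficiently high energy.

The entanglement of the quadratic term itself is almost unaffected by radiation, at any energy. A vector in $V$ has components $\psi_{ij}=\alpha\,\delta_{ij}$, $\psi_{iz}=m_Z\beta_i$, $\psi_{zi}=m_W\beta_i$ and $\psi_{zz}=0$. Its squared minors add up to $(|\alpha|^2+m_W^2|\beta|^2)(|\alpha|^2+m_Z^2|\beta|^2)$, and its squared norm is the sum of these two factors. Every pure state in $V$, and hence every mixed state supported on $V$, has a concurrence between $2m_Wm_Z/\bar m^2$ and one. In every sample, including the fully inclusive one,
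\begin{equation}
0.992\leq\C\big(Y/\sigma^{(8)}\big)\leq1\,.
\end{equation}

Finally we compare with Table~I of Ref.~\cite{PR}, for the setup with $p_{\rm T,Z}>200$~GeV, $p_{\rm T,WZ}<70$~GeV and $\xi=1\,\mathrm{TeV}^{-2}$. We write $\hat\alpha_{lm}$ for the normalised W coefficients $\kappa_l\alpha_{lm}$ listed there. The transverse block of $\rho_W$ has the eigenvalues
\begin{equation}
\frac13\left(1+\frac{\hat\alpha_{20}}{\sqrt2}\right)\pm\sqrt{\frac{\hat\alpha_{10}^2+\hat\alpha_{2-2}^2}{6}}\,.
\end{equation}
The NLO SMEFT6 values $(\hat\alpha_{10},\hat\alpha_{20},\hat\alpha_{2-2})=(-0.297,\,0.09,\,1.19)$ give an eigenvalue of $-0.15$, while $\Tr[\rho_W^2]=0.84$. Already the single-boson matrix is unphysical at a point where it passes the purity test.

The same table contains information on $S_{bL}$. The azimuthal coefficient with $|m|=2$ measures $\rho_{W,xx}-\rho_{W,yy}$ and has modulus $\sqrt{3/2}\,|\rho_{W,xx}-\rho_{W,yy}|$. At leading power, Eq.~\eqref{eq:key} fixes the corresponding linear term:
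\begin{equation}\label{eq:resurrection}
I_{W,xx}-I_{W,yy}=2\,\mathrm{Re}\,I_{ba}=-2\kappa\int\mathrm{d}s\;s\;\mathrm{Re}\,\frac{\mathrm{d}S_{bL}}{\mathrm{d}s}\,.
\end{equation}
The azimuthal interference of Refs.~\cite{Azatov2,Panico} is thus, to all orders in QCD, a moment of the SM matrix entry that certifies entanglement. In Ref.~\cite{PR} the linear term shifts $\hat\alpha_{2-2}$ by $1.53$ at LO and by $1.26$ at NLO. If we neglect power corrections and the linear shift of the total rate, the integral in Eq.~\eqref{eq:resurrection}, divided by the SM cross section, has modulus $0.054\,\mathrm{TeV}^2$ at LO and $0.045\,\mathrm{TeV}^2$ at NLO. This estimate indicates that NLO corrections are far from cancelling Eq.~\eqref{eq:coh}. It does not establish Eq.~\eqref{eq:crit} for that setup, which requires $S_{bL}$, $\sigma_{\rm mix}$, $\sigma_{\rm TT}$ and $q$ at finite mass. We have not computed these numbers.

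\section{Conclusion}\label{sec:concl}

We have studied the WZ spin-density matrix in the presence of the operator $Q_W$, for mixed states and to all orders in QCD. With exact boson masses, the quadratic term is confined to a fixed three-dimensional space of spin states, and the positivity of the linear truncation is decided by the $3\times3$ matrix in Eq.~\eqref{eq:Sigma}.

Our main result holds at leading power, where the SMEFT matrix at fixed di-boson mass is the transform $GSG^\dagger$ of the SM one. The linear truncation is a density matrix if and only if the discarded cross section does not exceed $\sigma_*$, which is at most the SM cross section for one equal-helicity state. Otherwise it has exactly one negative eigenvalue, and the SM doubly longitudinal cross section supplies the missing term. At tree level and fixed di-boson mass the truncation fails for every non-zero WC, also with exact masses. These statements extend the pure-state inequality of Ref.~\cite{PR} to a necessary and sufficient condition for mixed states, and Eq.~\eqref{eq:multi} covers several operators at once.

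We have also shown that at high energy the pair is entangled for every value of the WC, the SM included, barring an exact cancellation of the positive LO value of $S_{bL}$. A negative purity-based bound on the concurrence should therefore not be taken as a sign that QCD radiation has removed the entanglement. Whether the cuts of present LHC analyses are already tight enough can be tested by evaluating Eq.~\eqref{eq:crit} with existing NLO programs. EW corrections and top-mass effects lie outside our derivation and would modify the relations found here.

\end{document}
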